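\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\renewcommand{\baselinestretch}{1.15}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pf}[1][]{\medskip\noindent{\bf Proof#1:} }
\newcommand{\epf}{$\hfill\Box$\bigbreak}

\begin{document}

\begin{center}
{\Large\bf Sharp weak-type exponents for the multidimensional Hardy operator and the strong maximal function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\narrower\noindent\textbf{Abstract.} {\small We prove that the optimal power of the $A_p$ constant in the weak-type inequality for the Hardy operator in $\R^n_+$ is $\frac1{p-1}\big(1-\frac1{np}\big)$, up to a logarithmic factor. The same holds for the strong maximal operator, for all $1<p<\infty$ if $n\le3$, and in every dimension if $1<p\le2$. For $n=1$ this is Muckenhoupt's exponent $1/p$. For $n=p=2$ it is $3/4$.

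\smallskip\noindent{\sl Keywords:} Hardy operator, strong maximal function, weighted inequalities.

\noindent{\sl MSC2020:} 42B25, 26D15.}\par}

\bigskip

\section{Introduction}

The weights for which the Hardy operator
$$
Sf(x)=\frac1{x_1\cdots x_n}\int_0^{x_1}\!\!\cdots\int_0^{x_n}f(y)\,dy,\qquad x\in\R^n_+,
$$
is bounded on decreasing functions were found in \cite{AM} for $n=1$, and in \cite{ABGS} for all $n$. The theorem of \cite{ABGS} says that, on this cone, $S$ is bounded exactly when its one-dimensional factors are. On the same cone, $S$ is comparable to the strong maximal operator
$$
Mf(x)=\sup_{R\ni x}\av{|f|}R,\qquad \av fR=\frac1{|R|}\int_Rf,
$$
where $R$ runs over the rectangles with sides parallel to the axes. For arbitrary functions, the weights for which $M$ is bounded on $L^p(w)$, $1<p<\infty$, are those with
$$
[w]=\sup_R\av wR\av\sigma R^{p-1}<\infty,\qquad\sigma=w^{-1/(p-1)}
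$$
(see \cite{BK}, and \cite{Saw} for the two-weight theory of $S$ in the plane).

How the norms depend on $[w]$ is much less clear. If $n=1$, the weak-type norm of $M$ is comparable to $[w]^{1/p}$ \cite{Mu}, and the best power for the strong type is $1/(p-1)$ \cite{Bu}. If $n\ge2$, iteration gives the exponents $\frac1p+\frac{n-1}{p-1}$ and $\frac n{p-1}$, and the question of sharp bounds was raised in \cite[Section 5]{LPR}. Lerner \cite{Le} has recently shown that, for $n=p=2$, the strong-type norm can be as large as $[w]\sqrt{\log[w]}$, and Ombrosi and Rey \cite{OR} have lowered both iteration exponents. As far as we know, the optimal weak-type exponent had not been found for any $n\ge2$. The obstacle is that the rectangles through a point are only partially ordered by inclusion.

Our main result identifies this exponent. Throughout, $c$ and $C$ are positive constants which depend only on $n$ and on the Lebesgue exponents.

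\begin{theorem}\label{main}
Let $n\ge1$, $1<p<\infty$, and
$$
\alpha=\frac1{p-1}\Big(1-\frac1{np}\Big).
$$
\begin{enumerate}
\item[(a)] $\|Sf\|_{L^{p,\infty}(\R^n_+,w)}\le C[w]^\alpha\log^C(e[w])\,\|f\|_{L^p(\R^n_+,w)}$.
\item[(b)] If $p\le2$ or $n\le3$, then $\|Mf\|_{L^{p,\infty}(w)}\le C[w]^\alpha\log^C(e[w])\,\|f\|_{L^p(w)}$.
\item[(c)] Let $f=\chi_{[0,1]^n}$. For every large $t$ there is a weight with $[w]\le Ct$ and $\|Sf\|_{L^{p,\infty}(\R^n_+,w)}\ge ct^\alpha\|f\|_{L^p(w)}$.
\end{enumerate}
\end{theorem}

Since $|Sf|\le Mf$, the exponent $\alpha$ cannot be lowered in (a) or in (b), not even for functions decreasing on $\R^n_+$. Thus the bound $[w]^{1/p}$ fails by a power as soon as $n\ge2$. On the other hand, $\alpha$ stays below $1/(p-1)$, whereas the iteration exponent grows linearly with $n$. For $p=2$ we get $\alpha=1-\frac1{2n}$ instead of $n-\frac12$.

\medskip

The proof rests on a count of crossing rectangles, which we now describe. Fix a small dyadic length $\ell$, on which no constant will depend. In this section and the next, dyadic rectangles are products of dyadic intervals of length at least $\ell$. We write $[n]=\{1,\dots,n\}$ and, for $B\subset[n]$, $x_B=(x_i)_{i\in B}$ and $Q_B=\prod_{i\in B}Q_i$. Also, $f(E)=\int_Ef$, and $M_d$ is the maximal operator over dyadic rectangles.

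A {\it sparse system} is a finite family of dyadic rectangles $Q$, together with functions $e_Q\ge0$, constant on the dyadic cubes of side $\ell$, such that:
\begin{enumerate}
\item $e_Q$ vanishes outside $Q$.
\item $\sum_Qe_Q\le1$.
\end{enumerate}
It is {\it independent} if, moreover, $e_Q$ vanishes on every other rectangle of the family. We set $\kappa_Q=\av{e_Q}Q$, and call $\sum_Q\kappa_Q\chi_Q$ the {\it height function} of the system. If $R$ is a dyadic rectangle, of any dimension, $\mathcal H(R)$ denotes the set of height functions of the sparse systems contained in $R$. We will use the following examples:

\begin{itemize}
\item $\mathcal H(R)$ is a compact convex set containing $\chi_R$. The tensor product of an element of $\mathcal H(R)$ and an element of $\mathcal H(R')$ belongs to $\mathcal H(R\times R')$.

\item Finitely many rectangles $\prod_i[0,2^{k_i})$, none contained in another, form an independent system with $\kappa_Q=2^{-n}$. Take for $e_Q$ the characteristic function of $\prod_i[2^{k_i-1},2^{k_i})$.

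\item Given finitely many dyadic rectangles, with union $\Omega$, choose a subfamily which maximizes $|\bigcup Q|-\frac12\sum|Q|$, and let $U$ be its union. At least half of each chosen rectangle lies outside the other chosen ones, so they form an independent system with $\kappa_Q\ge1/2$. At least half of each remaining rectangle lies in $U$. Hence $\Omega\subset\{M_d\chi_U\ge1/2\}$, and
\begin{equation}\label{select}
|\Omega|\le C\sum_Q\kappa_Q|Q|.
\end{equation}
This is a variant of the selection of C\'ordoba and Fefferman \cite{CF}.
\end{itemize}

The next lemma bounds the overlap of a system, as seen by arbitrary measures, in terms of their marginals. It is the source of the exponent $\alpha$.

\begin{lemma}\label{overlap}
Suppose that each rectangle $Q$ of a sparse system in $\R^n$ carries a probability measure $\pi_Q$, and that there are numbers $\beta_B\ge1$, $\emptyset\ne B\subset[n]$, with
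$$
\int\Phi(z_B)\,d\pi_Q(z)\le\beta_B\qquad\text{for all $Q$ and all }\Phi\in\mathcal H(Q_B).
$$
Let $\gamma$ be the maximum of $\prod_j\beta_{B_j}$ over the partitions $\{B_j\}$ of $[n]$. Then there are sets $G_Q\subset Q$, with $\pi_Q(G_Q)\ge1/2$, such that
$$
\sum_Q\kappa_Q\chi_{G_Q}\le C\gamma.
$$
If the system is independent, $C\gamma$ can be replaced by $C\gamma^{1-1/n}$.
\end{lemma}

\pf We may assume that all $\kappa_Q>0$. For $J\subset[n]$, write points as $(z,y)\in\R^J\times\R^{[n]\setminus J}$, and set
$$
e_Q^J(y)=\frac1{|Q_J|}\int_{Q_J}e_Q(t,y)\,dt.
$$
Let $\pi_Q^J$ be the product of the marginal of $\pi_Q$ on $\R^J$ and the probability measure proportional to $e_Q^J(y)\,dy$. Define $\gamma_J$ like $\gamma$, using the partitions of $J$.

Fix a small $\varepsilon=\varepsilon(n)>0$. By induction on $|J|$ we construct sets $G_Q^J\subset Q$, with $\pi_Q^J(G_Q^J)\ge1-C_J\varepsilon$ and $C_J$ independent of $\varepsilon$, and numbers $K_J$, such that
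\begin{equation}\label{ind}
\sum\big\{e_Q^J(y):\ Q_J\supset P,\ \ (P\times\{y\})\cap G_Q^J\ne\emptyset\big\}\le K_J
\end{equation}
for every $y$ and every dyadic rectangle $P\subset\R^J$. For $J=\emptyset$ we take $G_Q^J=Q$ and $K_J=1$.

Let $J\ne\emptyset$, and split $J$ into disjoint sets $B\ne\emptyset$ and $D$. Say that $(z_D,y)$ is {\it $D$-regular} for $Q$ if
$$
\frac1{|Q_B|}\int_{Q_B}e_Q^D(t,y)\chi_{G_Q^D}(z_D,t,y)\,dt\ge\frac12e_Q^J(y).
$$
This means that the conditional $\pi_Q^D$-probability of $G_Q^D$, given $(z_D,y)$, is at least $1/2$. Since $(z_D,y)$ has the same distribution under $\pi_Q^D$ and $\pi_Q^J$, regularity fails with $\pi_Q^J$-probability at most $2C_D\varepsilon$.

Given $Q$ and $y$, consider the rectangles $Q'$ of the system such that $Q'_B\subset Q_B$, $Q'_D\supset Q_D$, and $(z',y)$ is $D$-regular for $Q'$ for some $z'=z'(Q')\in Q_D$. Summing over these, put
$$
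\Phi_{Q,B,y}=\sum_{Q'}e_{Q'}^J(y)\chi_{Q'_B}.
$$
The function $t\mapsto e_{Q'}^D(t,y)\chi_{G_{Q'}^D}(z',t,y)$ is supported in $Q'_B$, where its average is at least $e_{Q'}^J(y)/2$. The sum of these functions is at most $K_D$, by (\ref{ind}) for $D$, with $P=Q_D$. Therefore $\Phi_{Q,B,y}/(2K_D)\in\mathcal H(Q_B)$. For each $y$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
\Phi_{Q,B,y}(z_B)\le2K_D\beta_B/\varepsilon
\end{equation}
with $\pi_Q$-probability at least $1-\varepsilon$. We define $G_Q^J$ as the set of $(z,y)\in Q$ such that, for every splitting, $(z_D,y)$ is $D$-regular for $Q$ and (\ref{cheb}) holds. It has the required measure.

Now fix $y$ and $P$. Let $W$ be the sum in (\ref{ind}), and let $\mathcal G$ be the set of rectangles which contribute a positive term to it. For $B\subset J$ and $D=J\setminus B$, say that $(Q,Q')\in\mathcal G^2$ has {\it type} $B$ if $Q'_B\subset Q_B$ and $Q'_D\supset Q_D$. Every pair has some type, because all the $Q_J$ contain $P$.

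Suppose that $B\ne\emptyset$. Fix $Q\in\mathcal G$, and $z\in P$ with $(z,y)\in G_Q^J$. If $(Q,Q')$ has type $B$, then $Q'$ appears in $\Phi_{Q,B,y}$, since $G^J_{Q'}$ meets $P\times\{y\}$ and $P_D\subset Q_D$. Moreover, $z_B\in Q'_B$. By (\ref{cheb}), the sum of $e_{Q'}^J(y)$ over all such $Q'$ is at most $2K_D\beta_B/\varepsilon$. Since $(Q,Q')$ has type $B$ exactly when $(Q',Q)$ has type $D$, we can count from either side:
$$
\sum_{(Q,Q')\text{ of type }B}e_Q^J(y)e_{Q'}^J(y)\le\frac{2W}\varepsilon\min(K_D\beta_B,K_B\beta_D),
$$
with the convention $\beta_\emptyset=\infty$. The sum over all pairs is $W^2$, so we obtain (\ref{ind}) with $K_J\le C\gamma_J$.

Assume now that the system is independent. If $Q\ne Q'$ belong to $\mathcal G$, then $Q_J\not\subset Q'_J$, for otherwise $Q'$ would contain a point $(t,y)$ at which $e_Q>0$. So only diagonal pairs have type $J$ or $\emptyset$, and they contribute at most $W$. For the other types, the induction hypothesis $K_B\le C\gamma_B^{1-1/|B|}$ gives
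$$
\min(K_D\beta_B,K_B\beta_D)\le\frac{C\gamma_B\gamma_D}{\max\big(\gamma_B^{1/|B|},\gamma_D^{1/|D|}\big)}\le C(\gamma_B\gamma_D)^{1-1/|J|}.
$$
Hence we can take $K_J\le C\gamma_J^{1-1/|J|}$.

Finally, for $J=[n]$ we have $e_Q^J=\kappa_Q$ and $\pi_Q^J=\pi_Q$, and it suffices to apply (\ref{ind}) to the cubes of side $\ell$.
\epf

\section{Weak-type Hardy's inequality}

Here we prove parts (a) and (c) of Theorem~\ref{main}. Set
$$
A=2[w]^{1/(p-1)},\qquad L=1+\log A.
$$
By Jensen's inequality, every rectangle satisfies
\begin{equation}\label{ainf}
1\le\av\sigma R\,e^{-\av{\log\sigma}R}\le A,\qquad 1\le\av wR\,e^{(p-1)\av{\log\sigma}R}\le A^{p-1}.
\end{equation}
The $p$-th power of the bound we are looking for is $C[w]A^{1-1/n}L^C$. The next theorem and its corollary only use (\ref{ainf}) for dyadic rectangles, and they apply equally to a weight defined on a dyadic cube.

\begin{theorem}\label{embed}
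Let $q>1$, $0<\delta\le1$, and $0\le f\le\sigma$. If all the rectangles of an independent system satisfy $f(Q)\ge\delta\sigma(Q)$, then
$$
\sum_Q\kappa_Q\sigma(Q)\le CA^{1-1/n}L^C\delta^{-q}\int f.
$$
\end{theorem}

\pf By (\ref{ainf}), $\av\sigma Q\le A\av{\sigma^{1/2}}Q^2$. Hence, for $\Phi\in\mathcal H(R)$,
\begin{equation}\label{fw}
\int\Phi\sigma=\sum_Q\av\sigma Q\int e_Q\le A\int_RM_d(\sigma^{1/2}\chi_R)^2\le4^nA\sigma(R).
\end{equation}
Let $H(\delta)$ be the supremum of $f(R)^{-1}\int\Phi f$ over all dyadic $R$, all $\Phi\in\mathcal H(R)$, and all $0\le f\le\sigma$ with $f(R)\ge\delta\sigma(R)$. Then $1\le H(\delta)\le4^nA/\delta$. Put $\Lambda=1+\log(A/\delta)$. We claim that every sparse system whose rectangles satisfy $f(Q)\ge\delta\sigma(Q)$ obeys
\begin{equation}\label{claim}
\sum_Q\kappa_Qf(Q)\le C\Lambda^CH(\delta)^\theta\int f,
\end{equation}
where $\theta=1$ in general, and $\theta=1-1/n$ if the system is independent.

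Fix $Q$, and let $d\pi=f\chi_Q\,dx/f(Q)$. For each $B\ne\emptyset$, choose $\Phi_B\in\mathcal H(Q_B)$ maximizing $\int\log(1+\Phi_B(z_B))\,d\pi(z)$. Differentiating along segments, we get
\begin{equation}\label{opt}
\int\frac{1+\Phi}{1+\Phi_B}\,d\pi\le1,\qquad\Phi\in\mathcal H(Q_B).
\end{equation}
If $\{B_j\}$ is a partition of $[n]$, then $\prod_j\frac12(1+\Phi_{B_j})$, as a function on $Q$, belongs to $\mathcal H(Q)$. Thus $\int\prod_j(1+\Phi_{B_j})\,d\pi\le2^nH(\delta)$. On a set of $\pi$-measure at least $1/2$, all these products are at most $CH(\delta)$, and so is each factor.

Split this set according to the dyadic size of all the $1+\Phi_B$. There are at most $C\Lambda^{2^n}$ pieces. We find a set $E_Q$, with $\pi(E_Q)\ge c\Lambda^{-2^n}$, and powers of two $b_B\ge1$, such that
$$
b_B\le1+\Phi_B<2b_B\ \text{ on }E_Q,\qquad\prod_jb_{B_j}\le CH(\delta)\ \text{ for every partition.}
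$$
Let $\pi_Q$ be the normalized restriction of $\pi$ to $E_Q$. By (\ref{opt}), it satisfies the hypothesis of Lemma~\ref{overlap} with $\beta_B=C\Lambda^{2^n}b_B$.

The vector $(b_B)$ takes at most $C\Lambda^{2^n}$ values as $Q$ varies. We apply the lemma to the rectangles sharing one value, for which $\gamma\le C\Lambda^CH(\delta)$. Summing over them,
$$
\sum\kappa_Qf(Q)\le C\Lambda^{2^n}\sum\kappa_Qf(G_Q)\le C\Lambda^{2^n}\gamma^\theta\int f.
$$
This proves (\ref{claim}).

We now use (\ref{claim}) to improve the bound on $H$. Let $\delta\le\delta'\le1$, and take $R$, $\Phi$ and $f$ as in the definition of $H(\delta)$. In $\int\Phi f=\sum\kappa_Qf(Q)$, estimate the terms with $f(Q)\ge\delta'\sigma(Q)$ by (\ref{claim}), applied to $f\chi_R$, and the others by (\ref{fw}). This gives
$$
H(\delta)\le C\Lambda^CH(\delta')+4^nA\delta'/\delta.
$$
Fix an integer $k$ with $1+1/k<q$. Iterating along $\delta^{j/k}$, $0\le j\le k$, we obtain $H(\delta)\le C\Lambda^CA\delta^{-1/k}$. We insert this in (\ref{claim}), with $\theta=1-1/n$, and use that $\sigma(Q)\le f(Q)/\delta$ and $\Lambda^C\delta^{-1-1/k}\le CL^C\delta^{-q}$.
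\epf

Together with (\ref{select}), this gives:

\begin{corollary}\label{level}
Let $q$, $\delta$ and $f$ be as above, and let $\rho>0$. If $\Omega$ is a finite union of dyadic rectangles $Q$ with $\av\sigma Q\ge\rho$ and $f(Q)\ge\delta\sigma(Q)$, then
$$
\rho|\Omega|\le CA^{1-1/n}L^C\delta^{-q}\int f.
$$
\end{corollary}

To deal with a general $f\ge0$ we decompose it. For $j\in\mathbb Z$ and $k\ge1$, set
$$
f_j=f\chi_{\{2^{j-1}\sigma<f\le2^j\sigma\}},\qquad\rho_{j,k}=2^{k-j-n-2},\qquad\lambda_k=2^{-n-2}k^{-2}.
$$
Since $w=\sigma^{1-p}$,
\begin{equation}\label{pieces}
\sum_j2^{j(p-1)}\int f_j\le C\int f^pw.
\end{equation}
We say that a rectangle $R$ is of {\it class} $(j,k)$ if
$$
\rho_{j,k}\le\av\sigma R<2\rho_{j,k}\qquad\text{and}\qquad\av{f_j}R>\lambda_k.
$$
Every $R$ with $\av fR>2^{-n}$ has a class. Indeed, the first condition determines $j_0=j-k$. The functions $f_j$ with $j\le j_0$ contribute at most $2^{j_0}\av\sigma R<2^{-n-1}$ to $\av fR$, and $\sum_k\lambda_k<2^{-n-1}$.

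\pf[ of Theorem~\ref{main} (a)] Let $f\ge0$. If $Sf(x)>1$, the smallest rectangle $R=\prod_i[0,2^{k_i})$ containing $x$ satisfies $\av fR>2^{-n}$. By monotone convergence, it suffices to bound the $w$-measure of a finite union of such rectangles. The maximal ones form an independent system with $\kappa_R=2^{-n}$.

Fix $1<q<p$. We have $w(R)\le[w]\av\sigma R^{-p}\sigma(R)$. Apply Theorem~\ref{embed} to the maximal rectangles of class $(j,k)$, with the function $2^{-j}f_j\le\sigma$ and $\delta=2^{-k-1}k^{-2}$. We get
$$
\sum_{R\text{ of class }(j,k)}w(R)\le C[w]A^{1-1/n}L^C\,k^{2q}2^{-k(p-q)}\,2^{j(p-1)}\int f_j.
$$
By (\ref{pieces}), $w(\{Sf>1\})\le C[w]A^{1-1/n}L^C\int f^pw$, and the result follows by homogeneity.
\epf

\pf[ of Theorem~\ref{main} (c)] Let $a=t^{1/(p-1)}\ge4^n$ and $f=\chi_{[0,1]^n}$. Define
$$
\sigma=\sum_{k=0}^\infty a^{-k}S^kf
$$
on $\R^n_+$, extend it to be even in each variable, and put $w=\sigma^{1-p}$. On $\R^n_+$, the function $\sigma$ is positive, bounded, decreasing in each variable, and $S\sigma\le a\sigma$.

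If $g\ge0$ is even and decreasing on $\R_+$, its average over any interval containing $x$ is at most $2|x|^{-1}\int_0^{|x|}g$. Using this in each variable, we get $M\sigma\le2^na\sigma$ almost everywhere. Therefore $[w]\le(2^na)^{p-1}\le Ct$.

Let $T=a^{1/n}/2$, and let $x_i=e^{s_i}$, with $s_i>0$ and $\sum s_i<T$. For $k\ge1$,
$$
S^kf(x)=\prod_{i=1}^n\frac1{x_i}\sum_{j=0}^{k-1}\frac{s_i^j}{j!}\le\frac{e^nT^{n(k-1)}}{x_1\cdots x_n}.
$$
At these points $Sf(x)>e^{-T}$ and $\sigma(x)\le2e^n/(ax_1\cdots x_n)$. Hence
$$
e^{-pT}w(\{Sf>e^{-T}\})\ge ca^{p-1}\int_{\{s_i>0,\ T-1<\sum s_i<T\}}ds\ge ca^{p-1}T^{n-1}\ge ca^{p-1/n}.
$$
Since $a^{p-1/n}=t^{p\alpha}$ and $\int f^pw\le1$, we are done.
\epf

\begin{remark}{\rm
The weight above is given by Rubio de Francia's iteration, and it is a continuous form of the mass recurrence that Lerner \cite{Le} uses for $n=p=2$. There the gain comes from summing over a hyperbolic region of scales, while here it comes from a single level set. The formula for $S^kf$ is the one behind the $p-\varepsilon$ property in \cite{ABGS}. Sparse families and antichains of rectangles also appear in \cite{OR}. Inequality (\ref{opt}) is the familiar optimality condition for logarithmic utility (see \cite{BC}).
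}\end{remark}

\section{The strong maximal operator in $\R^n$}

We now prove part (b). The level sets of $Mf$ need not be unions of independent rectangles, and the weighted version of (\ref{select}) would cost a power of $A$. Instead, we cover them with the help of a square function (Lemmas~\ref{forward} and \ref{small}), and then reduce the square function to Corollary~\ref{level} (Lemma~\ref{energy}).

By the one-third trick, $M$ is dominated by a finite sum of maximal operators over products of dyadic grids. By monotone convergence and rescaling, it suffices to consider bounded $f\ge0$ on $[0,1)^n$, and the family $\mathcal R$ of dyadic subrectangles with sides at least $2^{-N}$. We can also replace $f$ and $w$ by their averages $f_N$ and $w_N$ over the cubes of side $2^{-N}$. This does not increase the dyadic $A_p$ constant, and $\int f_N^pw_N=\int f_N^pw\to\int f^pw$. So, from now on, $f$ and $w$ are constant on these cubes. In particular, (\ref{ainf}) also holds on dyadic segments parallel to the axes. By homogeneity, it is enough to show that
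\begin{equation}\label{goal}
w(\{1<M_df\le2\})\le C[w]A^{1-1/n}L^C\int f^pw.
\end{equation}

For a dyadic interval $I$ with halves $I^\pm$, let $h_I=\chi_{I^+}-\chi_{I^-}$. For $B\subset[n]$ and a dyadic rectangle $Q$, set
$$
\nabla_Bg(Q)=\Big\langle g\prod_{i\in B}h_{Q_i}(x_i)\Big\rangle_Q,
$$
so that $\nabla_\emptyset g(Q)=\av gQ$. If $i\notin B$, replacing $Q_i$ by $Q_i^\pm$ changes $\nabla_Bg(Q)$ by $\pm\nabla_{B\cup\{i\}}g(Q)$.

For $s\in\{0,\dots,N\}^B$, let $\Delta_s$ be the product, over $i\in B$, of the projections onto the span of $\{h_I(x_i):|I|=2^{-s_i}\}$. If $|Q_i|=2^{-s_i}$ for $i\in B$, then $|\nabla_Bg(Q)|\le\av{|\Delta_sg|}Q$. Put
$$
Y_Bg=\Big(\sum_s(M_d\Delta_sg)^2\Big)^{1/2},\qquad Y_\emptyset g=M_dg.
$$
We need two known estimates, in which any power of $A$ will do:
\begin{gather}
\|Y_Bg\|_{L^p(w)}\le A^C\|g\|_{L^p(w)},\label{poly}\\
A^{-C}\Big(\frac{|E|}{|R|}\Big)^p\le\frac{w(E)}{w(R)}\le C\Big(\frac{|E|}{|R|}\Big)^{A^{-C}},\qquad E\subset R,\label{rh}
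\end{gather}
where $R$ is a dyadic rectangle or segment. In one variable, martingale transforms and the $\ell^2$-valued dyadic maximal operator are bounded on $L^p(w)$, with norms polynomial in the $A_p$ constant (see \cite{Wi} and \cite{Bu} for $p=2$, and extrapolate as in \cite{DGPP}). Iteration and Khintchine's inequality give (\ref{poly}), and also its unweighted version for all exponents in $(1,\infty)$. Estimate (\ref{rh}) follows from H\"older's inequality and from the reverse H\"older inequality with exponent $1+c/[w]$ (see \cite{HyP}).

Define
$$
\phi_0(x)=\sum_{i=1}^n\sum_{|I|=2^{-N}}h_I(x_i),\qquad\phi=\log\sigma+\phi_0.
$$
The function $\phi_0$ has mean zero on every $Q\in\mathcal R$, and it serves to mark the last generation. A {\it pattern} $P$ of order $m$ on $J\subset[n]$ is a list of disjoint, possibly empty, sets $B_1,\dots,B_m\subset J$, together with a partition $\mathcal C$ of the rest of $J$. When $J$ is not mentioned, $J=[n]$. For $\varphi=\phi_0$ or $\varphi=\phi$, we write
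$$
\Psi_P(Q)=\prod_{j=1}^m\nabla_{B_j}f(Q)\prod_{D\in\mathcal C}\nabla_D\varphi(Q).
$$

\begin{lemma}\label{forward}
Let $(v,\varphi)$ be either $(1,\phi_0)$ or $(w,\phi)$, and let $m\in\{1,n+1\}$. There is a constant $C_1$ such that, if $T\ge C_1L$, $R\in\mathcal R$ and $\av fR>0$, then
$$
\av fR^{2m}\le CT^n\sum_{Q,P}\Psi_P(Q)^2\chi_Q
$$
on $R$, outside a set of $v$-measure at most $Ce^{-T}v(R)$. Here $P$ runs over the patterns of order $m$, and $Q$ over the rectangles of $\mathcal R$ with $Q\subset R$ and $|\av\varphi Q-\av\varphi R|\le n$. If $m=n+1$, we may also require that $2^{-n}\av fR\le\av fQ\le2^n\av fR$.
\end{lemma}

\pf We first work in one variable. Let $P$ be a pattern on $\{1,\dots,i-1\}$, and let $Q\in\mathcal R$ satisfy $\Psi_P(Q)\ne0$. For a dyadic $I\subset Q_i$, let $Q[I]$ be $Q$ with its $i$-th side replaced by $I$. Consider the following martingales: $u_0(I)=\av\varphi{Q[I]}$ and, for $j\ge1$, the $j$-th factor of $\Psi_P(Q[I])$ divided by its value at $Q$, which we call $u_j(I)$. Denote their increments at $I$ by $\pm d_j(I)$.

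Call $I$ {\it active} if, at $I$ and at all its ancestors in $Q_i$, every $u_j$ differs from its initial value by less than $1/2$. Since $d_0(I)=1$ when $|I|=2^{-N}$, active intervals have length at least $2^{-N}$. The maximal inactive intervals thus form a partition of $Q_i$. Let
$$
V=16T\sum_{I\text{ active}}\sum_jd_j(I)^2\chi_I.
$$
Where $V<1$, one of the stopped martingales has moved by at least $1/2$, with quadratic variation less than $1/(16T)$. Since $\exp(\tau u_j-\frac12\tau^2\sum d_j^2)$ is a supermartingale, taking $\tau=\pm8T$ gives
$$
|\{V<1\}|\le Ce^{-2T}|Q_i|.
$$
This set is a union of maximal inactive intervals $I$. The parent of such an $I$ is active, so (\ref{ainf}) gives $\av v{Q[I]}\le e^{CL}\av vQ$. If $C_1$ is large, it follows that
\begin{equation}\label{fail}
v(\{x\in Q:V(x_i)<1\})\le Ce^{-T}v(Q).
\end{equation}

Truncating the partial sums of $V$ when they reach 1, we find numbers $0\le\theta_j(I)\le16Td_j(I)^2$, for active $I$, with $\sum_{I,j}\theta_j(I)\chi_I=\min(1,V)$. Let $P_j$ be the pattern obtained by adding $i$ to the set of the $j$-th factor or, if $j=0$, by adding the block $\{i\}$ to $\mathcal C$. On an active interval no factor has lost half of its size, and hence
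\begin{equation}\label{step}
\theta_j(I)\Psi_P(Q)^2\le CT\,\Psi_{P_j}(Q[I])^2.
\end{equation}

Now start from $F_0=\chi_R$, with the pattern on the empty set. For $i=1,\dots,n$, obtain $F_i$ from $F_{i-1}$ by replacing each nonzero term $b\chi_Q$, with pattern $P$, by the terms $b\theta_j(I)\chi_{Q[I]}$, with patterns $P_j$. No pair of a rectangle and a pattern is produced twice, since its predecessor is recovered by restoring the side $R_i$ and deleting $i$.

By (\ref{step}), the coefficients of $F_i$ are at most $CT^i\Psi_P(Q)^2/\av fR^{2m}$. We have $F_i\le F_{i-1}\le1$ and, by (\ref{fail}), $\int(F_{i-1}-F_i)v\le Ce^{-T}v(R)$. So $F_n\ge1/2$ outside a set of the stated measure.

At each step $\av\varphi Q$ changes by less than $1/2$. If $m=n+1$, some $B_j$ remains empty, so that $\av fQ$ is always one of the factors, and at each step it is multiplied by a number between $1/2$ and $3/2$.
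\epf

The exceptional sets in Lemma~\ref{forward} depend on $R$. The next result allows us to put them together.

\begin{lemma}\label{small}
There is a constant $C_2$ with the following property. If $w(Z\cap Q)\le A^{-C_2}w(Q)$ for all $Q\in\mathcal R$ with $\av fQ>2^{-n}$, then
$$
w(Z\cap\{M_df>1\})\le C\int f^pw.
$$
\end{lemma}

\pf Write $X=\int f^pw$, $\Omega=\{M_df>2^{-n}\}$ and $Y=\sum_{B\subset[n]}Y_Bf$. By (\ref{poly}), $w(\Omega)\le A^CX$, and $w(\{M_dY>\Gamma\})\le X$ for some $\Gamma=A^C$. We may therefore assume that $M_dY\le\Gamma$ on $Z$.

Let $\tau=\exp(-A^{C_3})$. Go through the rectangles $R\in\mathcal R$ with $\av fR>1$, and select $R$ if the part not covered by those already selected has measure greater than $\tau^n|R|$. If $U_0$ is the union of the selected rectangles, (\ref{rh}) gives
\begin{equation}\label{sumw}
\sum_{R\text{ selected}}w(R)\le A^C\tau^{-np}w(U_0)\le A^C\tau^{-np}X.
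\end{equation}

Let $U_i\supset U_{i-1}$ be the union of the dyadic segments in the $i$-th direction in which $U_{i-1}$ has density at least $1-\tau$. Suppose that $|R\setminus U_0|\le\tau^n|R|$. By Chebyshev's inequality and induction on $i\ge1$, the set $R\setminus U_i$ lies in a subset of $R$ which does not depend on $x_1,\dots,x_i$ and has measure less than $\tau^{n-i}|R|$. Hence $R\subset U_n$, and so $\{M_df>1\}\subset U_n$. Applying (\ref{rh}) on maximal segments, we get $w(U_i\setminus U_{i-1})\le C\tau^{A^{-C}}w(U_i)$. Thus $w(U_n\setminus U_0)\le X$, if $C_3$ is large.

Next apply Lemma~\ref{forward} to each selected rectangle, with $(v,\varphi)=(1,\phi_0)$, $m=n+1$ and $T=A^{C_4}$. By (\ref{rh}) and (\ref{sumw}), the exceptional sets have total $w$-measure at most $X$, if $C_4$ is large. On the rest of $U_0$ we have $1\le CT^nF$, where
$$
F=\sum_{\av fQ>2^{-n}}a_Q\chi_Q,\qquad a_Q=\sum_P\Psi_P(Q)^2.
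$$
The number $\nabla_D\phi_0(Q)$ is 1 if $D=\{i\}$ and $|Q_i|=2^{-N}$, and it is 0 otherwise. A dyadic rectangle through a given point is determined by its side lengths. Summing over these, we obtain $F\le C(1+Y)^{2n+2}\chi_\Omega$.

If $Q$ meets $Z$, then $Y\le2\Gamma$ on at least half of $Q$, and so $w(Q)\le A^Cw(Q\cap\{Y\le2\Gamma\})$. Therefore,
$$
CT^n\int_ZFw\le CT^nA^{-C_2}\sum_{\substack{\av fQ>2^{-n}\\Q\cap Z\ne\emptyset}}a_Qw(Q)\le A^{C-C_2}\int_{\{Y\le2\Gamma\}}Fw\le A^{C-C_2}X.
$$
Here $C$ does not depend on $C_2$, and we take $C_2\ge C$.
\epf

From now on $\varphi=\phi$. Set
$$
\eta=\frac{\min(p-1,1)}{4L},\qquad r=\min(p,2)-\eta,
$$
and, for $\rho>0$,
$$
\mathcal R_\rho=\{Q\in\mathcal R:|\av\phi Q-\log\rho|\le L+n\}.
$$
For a pattern of order $m$, let $\Pi_P(Q)=\Psi_P(Q)^2/\av fQ^{2m}$, with $\Pi_P(Q)=0$ if $\av fQ=0$. This quantity does not change when $f$ is multiplied by a positive constant.

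\begin{lemma}\label{energy}
Let $0\le f\le\sigma$ and $\rho>0$, and let $P$ be a pattern of order $m$. If $m=1$ or $n\le3$, then
$$
\sum_{Q\in\mathcal R_\rho}\Pi_P(Q)\av fQ^r\av\sigma Q^{1-r}|Q|\le CA^{1-1/n}L^C\int f.
$$
\end{lemma}

\pf By approximation we may assume that $f>0$. In order to differentiate, we interpolate between generations. For $g=f,\sigma,\phi$ and $\xi\in[-1,1]^n$, put
$$
g(Q,\xi)=\sum_{B\subset[n]}\nabla_Bg(Q)\prod_{i\in B}\xi_i,\qquad\partial_B=\prod_{i\in B}\frac\partial{\partial\xi_i}.
$$
Then $g(Q,\xi)$ is a convex combination of the averages of $g$ over the $2^n$ {\it children} $Q'$ of $Q$, obtained by halving all its sides. The $A_p$ condition gives $c/A\le\av\sigma{Q'}/\av\sigma Q\le2^n$. Together with (\ref{ainf}), this shows that
\begin{equation}\label{close}
\phi(Q,\xi),\quad\log\sigma(Q,\xi),\quad\log\av\sigma{Q'}\quad\text{differ by at most }CL.
\end{equation}
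Let $\zeta=1/\cosh(\eta(\phi-\log\rho))$. For functions of $(Q,\xi)$, write
$$
\mathcal I(\Theta)=\sum_{Q\in\mathcal R}|Q|\int_{[-1,1]^n}\Theta(Q,\xi)\prod_i(1-|\xi_i|)\,d\xi,
$$
and define
$$
X_P=\zeta f^r\sigma^{1-r}\prod_j\Big(\frac{\partial_{B_j}f}f\Big)^2\prod_{D\in\mathcal C}(\partial_D\phi)^2.
$$
On $[-\frac12,\frac12]^n$, the functions $f$ and $\sigma$ are comparable to their values at $\xi=0$, and $\zeta\ge c$ if $Q\in\mathcal R_\rho$. The product of the derivatives is a polynomial of bounded degree, so its value at 0 is controlled by its $L^2$ norm on this cube. Thus the sum in the statement is at most $C\mathcal I(X_P)$.

We will remove the derivatives from $f$, one at a time. Fix $i$, and denote $\partial/\partial\xi_i$ by a prime. Let $\Theta$ be a product of $\zeta$, of powers of $f$ and $\sigma$, possibly of $e^{-\eta\phi}$, and of squares of derivatives of $f$ and $\phi$ in variables other than $\xi_i$. We claim that
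\begin{equation}\label{green}
\mathcal I(\Theta'')\le C\,\mathcal I\big(\Theta(\phi')^2\big).
\end{equation}
Indeed, freeze the other sides and variables, and write $\Theta=\Theta(I,\xi_i)$. Then $\Theta(I,\pm1)=\Theta(I^\pm,0)$, and
$$
\int_{-1}^1\Theta''(I,\xi_i)(1-|\xi_i|)\,d\xi_i=\Theta(I,1)+\Theta(I,-1)-2\Theta(I,0).
$$
After multiplying by $|I|$, the sum over $I$ telescopes, and it is at most $\sum_{|I|=2^{-N}}|I|(\Theta(I,1)+\Theta(I,-1))$. When $|I|=2^{-N}$ we have $\phi'=1$, and only the factors $\zeta$ and $e^{-\eta\phi}$ depend on $\xi_i$. They vary by a bounded ratio, which proves (\ref{green}).

Let $l$ be the number of nonempty sets $B_j$. The pointwise computations below are made where the factors do not vanish. They extend by continuity once the denominators are cleared.

\medskip\noindent
{\it - Case} $l\ge2$: Then $n\le3$, so one of the sets $B_j$ is a singleton $\{i\}$. Let $\psi_1,\psi_2,\dots$ be the other derivatives of $f$ and $\phi$ which appear in $X_P$, and put
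$$
\Theta=\zeta f^{r-2l+2}\sigma^{1-r}\prod_j\psi_j^2,\qquad E^2=(\phi')^2+\sum_j(\psi_j'/\psi_j)^2.
$$
The functions $f$, $\sigma$, $\phi$ and $\psi_j$ are affine in $\xi_i$, and $2l-2-r\ge\eta$. Hence
$$
\Theta''/\Theta\ge(\log\Theta)''\ge\eta(f'/f)^2-CE^2.
$$
Since $\Theta(f'/f)^2=X_P$, (\ref{green}) gives $\mathcal I(X_P)\le CL\,\mathcal I(\Theta E^2)$. Moreover, $\Theta E^2$ is a sum of terms $X_{P'}$, where each $P'$ has $l-1$ nonempty sets $B_j$.

\medskip\noindent
{\it - Case} $l=1$: Let $B$ be the nonempty set, take $i\in B$, and put $g=\partial_{B\setminus\{i\}}f$. Let $\psi_j$ be the functions $\partial_D\phi$, $D\in\mathcal C$, and define $E$ as before. With $a=2-r$ and $b=r-1-\eta$, set
$$
\Theta=\zeta e^{-\eta\phi}g^2f^{-a}\sigma^{-b}\prod_j\psi_j^2.
$$
Write $u=g'/g$ and $\mu=af'/f+b\sigma'/\sigma$. Since $a,b>0$ and $a+b=1-\eta$, the Cauchy--Schwarz inequality gives $a(f'/f)^2+b(\sigma'/\sigma)^2\ge(1+\eta)\mu^2$. Using $\Theta''/\Theta=(\log\Theta)''+((\log\Theta)')^2$, we get
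\begin{align*}
\Theta''/\Theta&\ge-2u^2+(1+\eta)\mu^2+(2u-\mu)^2-CE|2u-\mu|-CE^2\\
&=2(u-\mu)^2+\eta\mu^2-CE|2u-\mu|-CE^2\\
&\ge c\eta u^2-C\eta^{-1}E^2.
\end{align*}
By (\ref{close}), $e^{-\eta\phi}\sigma^{-b}$ is comparable to $\sigma^{1-r}$. So $\Theta u^2$ is comparable to $X_P$, and (\ref{green}) gives $\mathcal I(X_P)\le CL^2\mathcal I(\Theta E^2)$. Now $\Theta E^2$ is comparable to a sum of terms $X_{P'}$, where $P'$ is obtained by moving $i$ from $B$ to an old or a new block of $\mathcal C$.

\medskip\noindent
{\it - Case} $l=0$: After a bounded number of the previous steps, at a total cost $CL^C$, we arrive at this case. For $Q\in\mathcal R$, let $s(Q,D)$ be the generations of its sides in the directions of $D$. Then
$$
\prod_{D\in\mathcal C}(\partial_D\phi)^2\le Ca_Q,\qquad a_Q=\prod_{D\in\mathcal C}\av{|\Delta_{s(Q,D)}\phi|}Q^2.
$$
We claim that, for every finite union $\Omega$ of dyadic rectangles,
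\begin{equation}\label{carl}
\sum_{Q\subset\Omega}a_Q|Q|\le CL^{2n}|\Omega|.
\end{equation}
For each $D\in\mathcal C$, choose $i\in D$. Define $\phi^D=\phi-\av\phi I$ on each maximal dyadic segment $I\subset\Omega$ in the $i$-th direction, and $\phi^D=0$ outside $\Omega$. On any $Q\subset\Omega$, the difference $\phi-\phi^D$ does not depend on $x_i$, so we can replace $\phi$ by $\phi^D$ in the corresponding factor of $a_Q$. It follows that
$$
\sum_{Q\subset\Omega}a_Q\chi_Q\le\prod_{D\in\mathcal C}(Y_D\phi^D)^2.
$$
By (\ref{ainf}), the average of $e^{c|\phi^D|}$ on each of these segments is at most $A^C$. Hence, with $k=|\mathcal C|$, we have $\|\phi^D\|_{2k}\le CL|\Omega|^{1/(2k)}$. H\"older's inequality and the boundedness of $Y_D$ on $L^{2k}$ prove (\ref{carl}).

The function $(f,\sigma)\mapsto f^r\sigma^{1-r}$ is convex. Using also (\ref{close}), we obtain
$$
\mathcal I(X_P)\le C\sum_{Q\in\mathcal R}\sum_{Q'}a_Q|Q|\av\sigma{Q'}\Big(\frac{f(Q')}{\sigma(Q')}\Big)^r\min\Big(\frac{\av\sigma{Q'}}\rho,\frac\rho{\av\sigma{Q'}}\Big)^\eta.
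$$
Let $\Omega_{j,\delta}$ be the union of the children with $2^j\le\av\sigma{Q'}<2^{j+1}$ and $f(Q')\ge\delta\sigma(Q')$. Their parents lie in $\{M_d\chi_{\Omega_{j,\delta}}\ge2^{-n}\}$, which has measure at most $C|\Omega_{j,\delta}|$. By (\ref{carl}),
$$
\mathcal I(X_P)\le CL^{2n}\sum_j2^{-\eta|j-\log_2\rho|}\int_0^1\delta^{r-1}\,2^j|\Omega_{j,\delta}|\,d\delta.
$$
We apply Corollary~\ref{level} with $q=1+\frac12\min(p-1,1)$, for which $r-q\ge c$. The remaining sum in $j$ is at most $CL$, and the lemma follows.
\epf

\pf[ of Theorem~\ref{main} (b)] Take $m=1$ if $p\le2$, and $m=n+1$ if $p>2$ (and hence $n\le3$). We use the functions $f_j$ and the classes $(j,k)$ of Section 2. Let $\Pi_P^j$ be the quantity $\Pi_P$ associated with $f_j$, and define
$$
F_{j,k}=L^nk^4\sum_{Q,P}\Pi^j_P(Q)\av{f_j}Q^r\chi_Q.
$$
Here $P$ runs over the patterns of order $m$, and $Q$ over $\mathcal R_{\rho_{j,k}}$. If $p>2$, we keep only those $Q$ with $\av{f_j}Q\ge2^{-n}\lambda_k$.

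Let $R$ be of class $(j,k)$, so that $|\av\phi R-\log\rho_{j,k}|\le L$. Apply Lemma~\ref{forward} to $f_j$, with $(v,\varphi)=(w,\phi)$ and $T$ a large multiple of $L$. We find that
\begin{equation}\label{cover}
F_{j,k}\ge c_0\quad\text{on }R\cap\{M_df\le2\},
\end{equation}
outside a set of $w$-measure at most $A^{-C_2}w(R)$, where $c_0=c_0(n,p)>0$. Indeed, if $m=1$ and $Q$ meets $\{M_df\le2\}$, then $\Psi_P(Q)^2=\Pi_P^j(Q)\av{f_j}Q^2\le C\Pi_P^j(Q)\av{f_j}Q^r$, while $\av{f_j}R^2\ge ck^{-4}$. If $m=n+1$, the rectangles given by the lemma satisfy $\Psi_P(Q)^2\le C\Pi_P^j(Q)\av{f_j}R^{2m}$ and $\av{f_j}Q\ge2^{-n}\lambda_k$, and hence $k^4\av{f_j}Q^r\ge c$.

Every $R$ with $\av fR>2^{-n}$ has a class. Thus, by (\ref{cover}), Lemma~\ref{small} applies to $Z=\{M_df\le2,\ \sum_{j,k}F_{j,k}<c_0\}$, and
\begin{equation}\label{almost}
w(\{1<M_df\le2\})\le C\int f^pw+C\sum_{j,k}\int F_{j,k}\,w.
\end{equation}

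For the rectangles in $F_{j,k}$ we have $\av\sigma Q^{-\eta}\le C\rho_{j,k}^{-\eta}\le C2^{(j-k)\eta}$. If $p>2$, we also have $\av\sigma Q\ge2^{-j}\av{f_j}Q\ge c2^{-j}k^{-2}$. In both cases,
$$
\av wQ\le[w]\av\sigma Q^{1-p}\le C[w]k^C2^{-\eta k}2^{j(p-r)}\av\sigma Q^{1-r}.
$$
Lemma~\ref{energy}, applied to $2^{-j}f_j\le\sigma$, now gives
$$
\int F_{j,k}\,w\le C[w]A^{1-1/n}L^C\,k^C2^{-\eta k}\,2^{j(p-1)}\int f_j.
$$
Since $\sum_kk^C2^{-\eta k}\le CL^C$, (\ref{goal}) follows from (\ref{almost}) and (\ref{pieces}).
\epf

\begin{remark}{\rm
The exponential estimate in Lemma~\ref{forward} is that of Chang, Wilson and Wolff \cite{CWW} (see \cite{Pi} for two parameters). The argument with the sets $U_i$ in Lemma~\ref{small} is a weighted Solyanik estimate, as in \cite{HP}. In Lemma~\ref{energy}, the transfer of derivatives from one factor to another follows the idea of Merryfield's lemma \cite{Me}, and $\Theta$ plays the role of the Bellman functions used for the one-dimensional square function in \cite{HTV}.
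}\end{remark}

\begin{remark}{\rm
We have not proved the upper bound for $M$ when both $p>2$ and $n\ge4$. The restriction is used only in the case $l\ge2$ of Lemma~\ref{energy}, which needs a singleton and so does not cover patterns such as $B_1=\{1,2\}$, $B_2=\{3,4\}$. Parts (a) and (c) have no such restriction. We do not know whether the logarithmic factors in Theorem~\ref{main} can be removed for $n\ge2$.
}\end{remark}

\end{document}
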